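# Singular Abreu equations without Harnack inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. Q. Le proved that minimizers of Rochet–Choné type problems with a convexity constraint can be approximated, in every dimension, by solutions of singular Abreu equations. His proof and the later approaches rest on extensions of the Caffarelli–Gutiérrez Harnack theory. We give a short proof of the full theorem in which the maximum principle and integration by parts replace that theory. The key point is that an upper bound on the right-hand side already gives interior $W^{2,p}$ estimates for every $p$. In this estimate the singular term has a good sign and can be dropped.

## 1. Introduction

### The theorem

Let $\Omega_0\Subset\Omega\subset\mathbb R^n$, $n\ge2$, be bounded smooth convex domains, with $\Omega$ uniformly convex. Fix a smooth uniformly convex defining function $\rho$ of $\Omega$. Thus $\rho<0$ in $\Omega$, while $\rho=0$ and $D\rho\neq0$ on $\partial\Omega$. Let $\varphi\in C^5(\overline\Omega)$ be convex, and let $\psi\in C^3(\overline\Omega)$ be positive on $\partial\Omega$.

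Let $F(x,z,\mathbf p)=F^0(x,z)+F^1(x,\mathbf p)$, where $F^0,F^1$ are smooth and, for $x\in\Omega_0$,

$$
\begin{gathered}
F^0_z(x,\cdot)\text{ is nondecreasing},\qquad |F^0|+|F^0_z|\le\omega(|z|),\\
0\le (F^1_{p_ip_j})\le D_*I_n,\qquad |F^1_{p_ix_i}|\le D_*(|\mathbf p|+1)\ \text{ for each } i .
\end{gathered}\tag{1}
$$

Here $\omega$ is continuous and increasing, and $D_*>0$. The problem is to minimize

$$
J(v)=\int_{\Omega_0}F(x,v,Dv)\quad\text{over}\quad
\mathcal K=\{v\text{ convex in }\Omega:\ v=\varphi\text{ in }\Omega\setminus\Omega_0\}.
$$

Put $\mu=\mu_\varepsilon=\varphi+\delta_\varepsilon(e^\rho-1)$, where $\delta_\varepsilon\in[0,1]$ and $\delta_\varepsilon\to0$ as $\varepsilon\to0$. Define

$$
f[u]=\begin{cases}F^0_z(x,u)-\operatorname{div}\big(F^1_{\mathbf p}(x,Du)\big)&\text{in }\Omega_0,\\ (u-\mu)/\varepsilon&\text{in }\Omega\setminus\Omega_0.\end{cases}
$$

With $U=(U^{ij})$ the cofactor matrix of $D^2u$, the singular Abreu problem is

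$$
\varepsilon U^{ij}w_{ij}=f[u],\quad w=(\det D^2u)^{-1}\ \text{ in }\Omega,\qquad u=\varphi,\quad w=\psi\ \text{ on }\partial\Omega. \tag{2}
$$

**Theorem 1.** *There is $\varepsilon_0>0$, depending only on $n$, $\Omega$ (with its defining function), $\Omega_0,\varphi,\psi,\omega$ and $D_*$, with the following properties.*

*(i) For $0<\varepsilon\le\varepsilon_0$, problem (2) has a uniformly convex solution that lies in $W^{4,s}(\Omega)$ for all $s\in(n,\infty)$.*

*(ii) Let $u_\varepsilon\in W^{4,s}(\Omega)$, $s>n$, be uniformly convex solutions of (2), with $\varepsilon\to0$. Then a subsequence converges locally uniformly in $\Omega$ to a minimizer of $J$ over $\mathcal K$.*

For $\delta_\varepsilon=\varepsilon^{1/(3n^2)}$ this is the main theorem of Le [L4, Theorem 1.1].

### Previous results

Carlier and Radice [CR] introduced this kind of approximation for Lagrangians independent of $\mathbf p$. Gradient-dependent Lagrangians were treated for $n=2$ in [L2, L3, LZ]. In higher dimensions the obstacle is a Hölder estimate for $w$. The function $f[u]$ contains $D^2u$, and bounds on $\det D^2u$ alone control $D^2u$ only in $L^{1+\gamma}$ for a small $\gamma>0$. Two ways around this are known.

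* **Drifts and twisting.** Building on Kim–Le–Wang–Zhou [KLWZ], Le [L4] proves a twisted Harnack inequality. His proof of Theorem 1 also needs the measure estimates and boundary estimates for linearized Monge–Ampère equations with drift, global $C^{1,\alpha}$ estimates, and Savin's localization theorem [S]. It takes the uniform bound and the convergence argument from [L3]. Kim [K] extends the approximation result to more general Lagrangians.
* **Potential theory.** Cui–Wang–Zhou [CWZ] (in the interior) and Gu–Le [GL] (globally) prove Hölder estimates for linearized Monge–Ampère equations with measure data, and apply them to singular Abreu equations. Cui–Gu–Le–Wang–Zhou [CGLWZ] treat general data in divergence form. These works use potential or Green's function estimates on the sections of $u$.

Both routes keep the rough right-hand side and extend the Caffarelli–Gutiérrez theory [CG] to cover it.

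### What is new

We show instead that the right-hand side is not rough. Once the determinant is bounded above and below, the one-sided inequality $U^{ij}w_{ij}\le C$ gives weighted $L^p$ bounds on $D^2u$ for every $p$ (Lemma 5). This takes one integration by parts. A second one bounds $Dw$ in a weighted $L^{2n}$ space, and Morrey's embedding gives the Hölder estimate.

No Harnack inequality, Green's function, geometry of sections or boundary localization appears in our arguments. In particular, the twisted Harnack inequality of [L4] is bypassed, not reproved.

The remaining steps also become shorter. One inequality (Lemma 2) gives both the uniform bound and part (ii), for any choice of $\delta_\varepsilon$, including $\delta_\varepsilon=0$. Each determinant bound is one application of the maximum principle.

### Quoted results and credits

We use textbook tools: maximum and comparison principles, linear Schauder and $W^{2,s}$ theory, Sobolev embeddings (see [GT]), and the Leray–Schauder degree. The only other input is the classical Schauder theorem for the Monge–Ampère equation, which [L4] also uses.

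**Theorem A** (Trudinger–Wang [TW, Theorem 1.1]). *Let $\Omega,\varphi$ be as above, let $\alpha\in(0,1)$, and let $h\in C^\alpha(\overline\Omega)$ be positive. The unique convex solution of $\det D^2u=h$ in $\Omega$, $u=\varphi$ on $\partial\Omega$, lies in $C^{2,\alpha}(\overline\Omega)$. Its norm is bounded in terms of $n,\alpha,\Omega,\varphi,\min h$ and $\|h\|_{C^\alpha}$.*

Several ideas are borrowed, although we prove everything we need from them.

* Testing the equation with $u-\mu$ follows [CW, L3].
* The upper determinant bound uses a device of Chau–Weinkove [CW]. The lower bound uses the divergence structure observed in [KLWZ].
* Lemmas 5 and 6 adapt ideas of Chen–Cheng [CC] for closed Kähler manifolds. Lemma 5 combines them with Pogorelov's classical cutoff.
* Related integral methods appear in [CZ], for $\det D^2u=1$, and in [WZ], where in higher dimensions integral bounds on $D^2u$ are assumed.
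* The degree argument is the standard one of Trudinger and Wang.

## 2. Notation

Subscripts denote derivatives, and repeated indices are summed. Let $u\in W^{4,s}(\Omega)\subset C^3(\overline\Omega)$, $s>n$, be uniformly convex. Write

$$
A=(u^{ij})=(D^2u)^{-1},\qquad L=u^{ij}\partial_{ij},\qquad \langle\xi,\xi'\rangle=u^{ij}\xi_i\xi'_j,\qquad |\xi|_u^2=\langle\xi,\xi\rangle,
$$

$$
\theta=\log\det D^2u,\qquad w=e^{-\theta},\qquad g=U^{ij}w_{ij},\qquad S=\Delta u,\qquad Q=|D\theta|_u .
$$

Direct differentiation gives

$$
Lu=n,\qquad Lu_k=\theta_k,\qquad L\theta=Q^2-g. \tag{3}
$$

Since $U=e^\theta A$ is divergence free, for any function $h$ we have

$$
\operatorname{div}(ADh)=Lh-\langle D\theta,Dh\rangle,\qquad\text{and so}\qquad \operatorname{div}(AD\theta)=-g. \tag{4}
$$

The eigenvalues of $D^2u$ are positive, with sum $S$ and product $e^\theta$. Hence

$$
|\xi|^2\le S|\xi|_u^2,\qquad |\xi|_u^2\le e^{-\theta}S^{n-1}|\xi|^2,\qquad S\ge ne^{\theta/n}. \tag{5}
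$$

For the degree argument we need estimates for the family of problems

$$
g=\frac t\varepsilon f[u]\ \text{ in }\Omega,\qquad u=\varphi,\quad w=\psi^t:=1-t+t\psi\ \text{ on }\partial\Omega, \tag{6}
$$

where $t\in[0,1]$ and $0<\varepsilon\le1$. Problem (2) is the case $t=1$. A *solution* always means a uniformly convex solution in $W^{4,s}(\Omega)$ for some $s>n$. Constants $c,C>0$ in estimates for (6) never depend on $t$ or on the solution.

## 3. The uniform bound and convergence

In this section, constants depend only on the data listed in Theorem 1, and not on $\varepsilon$. Note that $\mu$ is convex, $\|\mu\|_{C^2}\le C$, and $\mu=\varphi$ on $\partial\Omega$. We write $\nu$ for the outer unit normal.

**Lemma 2.** *Let $u$ solve (6). Then $u_\nu\ge-C$ on $\partial\Omega$. Moreover, for every convex $v$ on $\Omega$ with $v=\mu$ in $\Omega\setminus\Omega_0$,*

$$
t\int_\Omega f[u]\,(u-v)\le C\varepsilon. \tag{7}
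$$

*Proof.* First let $v\in C^2(\overline\Omega)$ be any function equal to $\mu$ near $\partial\Omega$, and put $h=u-v$. Since $h=0$ on $\partial\Omega$ and $wU=A$, Green's formula gives

$$
\int_\Omega gh=\int_\Omega(n-u^{ij}v_{ij})-\int_{\partial\Omega}\psi^t\,U^{\nu\nu}h_\nu. \tag{8}
$$

Here $U^{\nu\nu}=U^{ij}\nu_i\nu_j=\det(D^2u|_T)$, where $T$ is the tangent space of $\partial\Omega$. Differentiating $h=0$ twice along the boundary gives

$$
0\le D^2u|_T=D^2\mu|_T+\frac{h_\nu}{\rho_\nu}D^2\rho|_T .
$$

As $\rho$ is uniformly convex, this forces $h_\nu\ge-C$, and so $u_\nu\ge -C$. At points where $h_\nu<0$ it also gives $0\le U^{\nu\nu}\le\det(D^2\mu|_T)\le C$. Thus $U^{\nu\nu}h_\nu\ge-C$ on all of $\partial\Omega$, and (8) yields

$$
\int_\Omega g(u-v)\le C-\int_\Omega u^{ij}v_{ij}.
$$

For $v$ as in the statement, apply this to $v^{(k)}=\mu+(v-\mu)*\kappa_k$, where $\kappa_k$ are standard mollifiers. For large $k$, these functions equal $\mu$ outside a fixed compact subset of $\Omega$. On that subset,

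$$
D^2v^{(k)}\ge D^2\mu-(D^2\mu)*\kappa_k\to0\quad\text{uniformly}.
$$

Letting $k\to\infty$ gives $\int_\Omega g(u-v)\le C$, which is (7). ∎

**Lemma 3.** *There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every solution of (6) satisfies*

$$
tm^2\le C\quad\text{and}\quad tI\le C\varepsilon,\qquad\text{where }\ m=1+\|u\|_{L^\infty(\Omega)},\quad I=\int_{\Omega\setminus\Omega_0}(u-\mu)^2 .
$$

*Proof.* The function $h=\max\varphi-u$ is concave and nonnegative. Therefore

$$
h(x)\ge\frac{\operatorname{dist}(x,\partial\Omega)}{\operatorname{diam}\Omega}\max h .
$$

Squaring and integrating over $\Omega\setminus\Omega_0$ gives $m^2\le C(1+I)$.

Convexity also gives $|Du|\le Cm$ on $\overline{\Omega_0}$, and so $\int_{\Omega_0}S=\int_{\partial\Omega_0}u_\nu\le Cm$. By (1),

$$
-Cm-D_*S\le f[u]-F^0_z(x,u)\le Cm\quad\text{in }\Omega_0. \tag{9}
$$

Moreover, $F^0_z(x,u)(u-\mu)\ge F^0_z(x,\mu)(u-\mu)\ge-Cm$ in $\Omega_0$. Hence

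$$
\int_{\Omega_0}f[u](u-\mu)\ge-Cm^2\ge-C_1(1+I).
$$

Now (7) with $v=\mu$ gives $t\big(I/\varepsilon-C_1(1+I)\big)\le C\varepsilon$. Both claims follow with $\varepsilon_0=\min\{1,1/(2C_1)\}$. ∎

**Proof of Theorem 1(ii).** By Lemma 3 with $t=1$, the convex functions $u_\varepsilon$ are uniformly bounded. A subsequence therefore converges locally uniformly to a convex function $u$. Along it, the gradients are bounded on $\overline{\Omega_0}$ and converge almost everywhere. Since $I\le C\varepsilon$ and $\mu_\varepsilon\to\varphi$, we have $u\in\mathcal K$.

Given $v\in\mathcal K$, put $v_\varepsilon=v+\delta_\varepsilon(e^\rho-1)$ and $h=u_\varepsilon-v_\varepsilon$. The function $v_\varepsilon$ is admissible in (7), and $f[u_\varepsilon]h=h^2/\varepsilon\ge0$ outside $\Omega_0$. So $\int_{\Omega_0}f[u_\varepsilon]h\le C\varepsilon$. By convexity of $F$ in $(z,\mathbf p)$,

$$
\begin{aligned}
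J(u_\varepsilon)-J(v_\varepsilon)&\le\int_{\Omega_0}\Big(F^0_z(x,u_\varepsilon)h+F^1_{\mathbf p}(x,Du_\varepsilon)\cdot Dh\Big)\\
&=\int_{\Omega_0}f[u_\varepsilon]h+\int_{\partial\Omega_0}h\,F^1_{\mathbf p}(x,Du_\varepsilon)\cdot\nu .
\end{aligned}
$$

The last integral tends to $0$, because $h\to u-v=0$ uniformly on $\partial\Omega_0$. Dominated convergence now gives $J(u)\le J(v)$. ∎

## 4. The determinant bounds

From now on $\varepsilon\le\varepsilon_0$ is fixed, and constants may depend on it.

**Lemma 4.** *Every solution of (6) satisfies*

$$
|u|+|Du|+|\theta|\le C,\quad -C(1+S)\le g\le C\ \text{ in }\Omega,\qquad |g|\le C\ \text{ in }\Omega\setminus\Omega_0 .
$$

*Proof.* Since $u\le\max\varphi$ and $F^0_z$ is nondecreasing in $z$, (9) and the definition of $f[u]$ give $g\le C_2tm$ in $\Omega$. By (3), $L(\theta+C_2tm\,u)\ge0$. The maximum principle for $W^{2,n}$ functions [GT, Theorem 9.1] and Lemma 3 yield

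$$
\theta\le C+2C_2tm^2\le C .
$$

For a large constant $K$ we thus have $\det D^2(\varphi+K\rho)\ge\det D^2u$. By comparison $u\ge\varphi+K\rho$, so $m\le C$ and $u_\nu\le C$. Together with Lemma 2, this bounds $Du$ on $\partial\Omega$, and hence in $\Omega$ by convexity. The bounds on $g$ now follow from (9) and the definition of $f[u]$.

For the lower bound on $\theta$, put $h=\frac12|Du|^2+x\cdot Du-u$. Then $|h|\le C$ and $ADh=Du+x$. By (4),

$$
\operatorname{div}\big(AD(Kh-\theta)\big)=K(S+n)+g\ge0
$$

for a large constant $K$. The maximum principle gives $-\theta\le C$. ∎

## 5. Integrability of the Hessian

The next lemma is the main step. It assumes no lower bound on $g$.

**Lemma 5.** *Let $u\in W^{4,s}(\Omega)$, $s>n$, be uniformly convex. Let $\eta\in C^2(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$. Suppose that, for some $M\ge1$,*

$$
L\eta\ge-n,\qquad |\theta|,\ |Du|,\ |D\eta|\le M,\qquad g\le M .
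$$

*Then for every $p\ge1$ there are positive $N$ and $C$, depending only on $n,p,M,\Omega$, such that*

$$
\int_\Omega\eta^N(\Delta u)^{p+1}\le C .
$$

*Proof.* Put

$$
\sigma=\log S,\qquad\tau=\log\eta,\qquad q=\tfrac12|Du|^2,\qquad a=\theta+M\in[0,2M],
$$

and

$$
H=\sigma+\beta\tau+q+\tfrac b2a^2,\qquad\text{where }\ b=p+2+4M^2,\quad\beta=16b^2M^2 .
$$

Thus

$$
DH=D\sigma+\beta D\tau+Dq+ba\,D\theta. \tag{10}
$$

We will use the quadratic form $B(\xi)=|\xi|_u^2-|\xi|^2/S$. By (5), $0\le B(\xi)\le|\xi|_u^2$ and $S\ge c$. Also $\eta\le C$ and $|Dq|_u^2=u_{ij}u_iu_j\le M^2S$.

*Step 1: a lower bound for $LH$.* At a given point, rotate coordinates so that $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Differentiating $Lu_k=\theta_k$ gives, almost everywhere,

$$
LS-\Delta\theta=\sum_{i,j,k}\frac{u_{ijk}^2}{\lambda_i\lambda_j}
\ge\sum_i\frac1{\lambda_i}\Big(\frac{u_{iii}^2}{\lambda_i}+2\sum_{k\ne i}\frac{u_{ikk}^2}{\lambda_k}\Big)
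\ge\sum_i\frac{2S_i^2}{\lambda_i(S+\lambda_i)} .
$$

The last step is Cauchy–Schwarz, using $\lambda_i+\frac12\sum_{k\neq i}\lambda_k=\frac12(S+\lambda_i)$. Since $L\sigma=LS/S-|D\sigma|_u^2$, we get

$$
L\sigma-\frac{\Delta\theta}S\ge\sum_i\frac{\sigma_i^2}{\lambda_i}\,\frac{S-\lambda_i}{S+\lambda_i}\ge\frac12B(D\sigma).
$$

For the other terms of $H$, the hypotheses together with (3) and (5) give

$$
\begin{aligned}
L\tau&\ge-n/\eta-|D\tau|_u^2\ge-B(D\tau)-C\eta^{-2},\\
Lq&=S+Du\cdot D\theta\ge S-M\sqrt S\,Q,\\
L(a^2/2)&=(1+a)Q^2-ag\ge(1+a)Q^2-2M^2 .
\end{aligned}
$$

The last line is the only place where $g$ enters. Adding up,

$$
LH-\frac{\Delta\theta}S\ge\frac12B(D\sigma)-\beta B(D\tau)+S-M\sqrt S\,Q+b(1+a)Q^2-C\eta^{-2}. \tag{11}
$$

*Step 2: absorbing $\Delta\theta$ into a divergence.* Consider the vector field

$$
V=e^{pH+\theta}\Big(A\,DH-\frac{D\theta}S\Big).
$$

Since $e^\theta A$ is divergence free, $\operatorname{div}V=e^{pH+\theta}E$, where

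$$
E=LH-\frac{\Delta\theta}S+p|DH|_u^2-R,\qquad R=\frac{(p\,DH+D\theta-D\sigma)\cdot D\theta}S .
$$

Eliminate $D\sigma$ by (10). Then (5) and Young's inequality give

$$
\begin{aligned}
R&=\frac1S\big((p-1)DH+\beta D\tau+Dq+(1+ba)D\theta\big)\cdot D\theta\\
&\le(p-1)|DH|_uQ+C\eta^{-1}Q+M\sqrt S\,Q+(1+ba)Q^2\\
&\le(p-1)|DH|_u^2+M\sqrt S\,Q+(p+1+ba)Q^2+C\eta^{-2}.
\end{aligned}
$$

Combine this with (11). The terms $baQ^2$ cancel. Using $2M\sqrt S\,Q\le\frac14S+4M^2Q^2$ and the choice of $b$, we obtain

$$
E\ge|DH|_u^2+\tfrac12B(D\sigma)+\tfrac34S+Q^2-\beta B(D\tau)-C\eta^{-2}.
$$

On the other hand, (10) and the choice of $\beta$ give

$$
\begin{aligned}
\beta B(D\tau)&=\frac1\beta B(DH-D\sigma-Dq-ba\,D\theta)\\
&\le\frac4\beta\big(|DH|_u^2+B(D\sigma)+M^2S+4b^2M^2Q^2\big)\\
&\le|DH|_u^2+\tfrac12B(D\sigma)+\tfrac14S+Q^2 .
\end{aligned}
$$

Therefore $E\ge\frac12S-C\eta^{-2}$.

*Step 3: integration.* Let $N=p\beta$, so that $N\ge2p+2$. The field $V$ is $\eta^{N-1}$ times a field in $W^{1,s}(\Omega)$. Hence $\int_\Omega\operatorname{div}V=0$. Since $c\,\eta^NS^p\le e^{pH+\theta}\le C\eta^NS^p$, Step 2 and Young's inequality give

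$$
\int_\Omega\eta^NS^{p+1}\le C\int_\Omega\eta^{N-2}S^p\le\frac12\int_\Omega\eta^NS^{p+1}+C\int_\Omega\eta^{N-2p-2}.
$$

The last integral is at most $C$, and the lemma follows. ∎

## 6. The Hölder estimate for $w$

Lemma 5 removes the singular character of the problem, because it will bound $g$ in $L^n(\Omega)$. One could then quote the global Hölder estimate from the nonsingular theory [L1, Theorem 1.4]. That estimate rests on the Harnack inequality, so we give a direct argument instead.

**Lemma 6.** *Let $u\in W^{4,2n}(\Omega)$ be uniformly convex with $|\theta|\le M$. Let $\zeta\in C^1(\overline\Omega)$ vanish on $\partial\Omega$. Then*

$$
\int_\Omega(\zeta^2Q^2)^{2n}\le C(n,M)\int_\Omega\big(\zeta^2|g|+|D\zeta|_u^2\big)^{2n}.
$$

*Proof.* Both integrals are continuous in $u$ for the $W^{4,2n}$ norm, so we may assume $u\in C^\infty(\overline\Omega)$. Put $P=Q^2=u^{ij}\theta_i\theta_j$. We claim that

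$$
LP\ge2\langle D\theta,DP-Dg\rangle-\tfrac14P^2+\tfrac1n\big(\tfrac12P-g\big)^2. \tag{12}
$$

Linear changes of variables preserve $L$, $\langle\cdot,\cdot\rangle$, $P$ and $g=P-L\theta$. So it suffices to check (12) at a point where $D^2u=I_n$. There, set $\Theta=(\theta_{ij})$ and $\Gamma=(u_{ijk}\theta_k)$. At that point,

$$
(u^{ij})_k=-u_{ijk},\qquad (u^{ij})_{kk}=u_{ikl}u_{jkl}-\theta_{ij},\qquad \theta_i\theta_{ikk}=\langle D\theta,DL\theta\rangle+\Gamma:\Theta,
$$

where the colon is the Euclidean inner product of matrices. Hence

$$
\begin{aligned}
LP&=|\Gamma|^2-\theta_{ij}\theta_i\theta_j-4\,\Gamma:\Theta+2|\Theta|^2+2\theta_i\theta_{ikk}\\
&=2\langle D\theta,DL\theta\rangle+|\Theta-\Gamma|^2+\big|\Theta-\tfrac12D\theta\otimes D\theta\big|^2-\tfrac14P^2 .
\end{aligned}
$$

Now $L\theta=P-g$, and the matrix $\Theta-\frac12D\theta\otimes D\theta$ has trace $\frac12P-g$. This proves (12).

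Put $G=e^{-\theta/2}P$ and $\xi=2ge^{-\theta/2}D\theta$. By (4),

$$
\begin{aligned}
\operatorname{div}(A\,DG)&=e^{-\theta/2}\big(LP-2\langle D\theta,DP\rangle+\tfrac14P^2+\tfrac12gP\big),\\
\operatorname{div}(A\xi)&=e^{-\theta/2}\big(2\langle D\theta,Dg\rangle-gP-2g^2\big).
\end{aligned}
$$

Adding these identities and using (12) and Young's inequality, we find

$$
\operatorname{div}\big(A(DG+\xi)\big)\ge cG^2-Cg^2 .
$$

Let $k=2n\ge4$. Multiply by $\zeta^{2k}G^{k-2}$ and integrate by parts:

$$
\begin{aligned}
\int_\Omega\zeta^{2k}G^{k-2}(cG^2-Cg^2)
&\le-\int_\Omega\zeta^{2k-2}G^{k-3}\big\langle(k-2)\zeta DG+2kG\,D\zeta,\ \zeta DG+\zeta\xi\big\rangle\\
&\le C\int_\Omega\zeta^{2k-2}G^{k-3}\big(G^2|D\zeta|_u^2+\zeta^2|\xi|_u^2\big).
\end{aligned}
$$

In the last step, the term $-(k-2)\zeta^2|DG|_u^2$ absorbs the other terms containing $DG$. Since $|\xi|_u^2\le Cg^2G$, the function $Y=\zeta^2G$ satisfies

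$$
\int_\Omega Y^k\le C\int_\Omega\Big(Y^{k-1}|D\zeta|_u^2+Y^{k-2}(\zeta^2g)^2\Big).
$$

Young's inequality finishes the proof. ∎

**Proposition 7.** *There are $\alpha\in(0,1)$ and $R>1$, independent of $t$, such that every solution $u\in W^{4,2n}(\Omega)$ of (6) satisfies*

$$
\|w\|_{C^\alpha(\overline\Omega)}<R,\qquad\min_{\overline\Omega} w>1/R .
$$

*Proof.* By Lemma 4, $c\le w\le C$. In particular, $\det D^2u\ge\lambda$ for a fixed $\lambda>0$.

*Interior estimate.* By Theorem A there is a convex $\bar u\in C^2(\overline\Omega)$ with $\det D^2\bar u=\lambda/2$ in $\Omega$ and $\bar u=\varphi$ on $\partial\Omega$. For a small fixed $c>0$ we have $\det D^2(\bar u+c\rho)\le\lambda$, so $u\le\bar u+c\rho$ by comparison. Thus $\eta=\bar u-u$ satisfies

$$
\eta\ge c|\rho|,\qquad \eta|_{\partial\Omega}=0,\qquad|D\eta|\le C,\qquad L\eta=u^{ij}\bar u_{ij}-n\ge-n .
$$

By Lemma 4 we may apply Lemma 5 with $p+1=2n(n-1)$. Increasing $N$ to an integer, we see that $\rho^{2N}S^{n-1}$ is bounded in $L^{2n}(\Omega)$.

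Take $\zeta=\rho^{N+1}$. By Lemma 4 and (5),

$$
\zeta^2S+\zeta^2|g|+|D\zeta|_u^2\le C\rho^{2N}S^{n-1}.
$$

Lemma 6 therefore bounds $\zeta^2Q^2$ in $L^{2n}(\Omega)$. Since $|Dw|\le C\sqrt S\,Q\le C(S+Q^2)$, we obtain

$$
\|\rho^\ell Dw\|_{L^{2n}(\Omega)}\le C,\qquad\text{where }\ \ell=2N+2. \tag{13}
$$

*Boundary estimate.* Let $h=w-\psi^t$. In $\Omega\setminus\overline{\Omega_0}$ we have $|g|\le C$ and $\operatorname{tr}U\ge n(\det U)^{1/n}\ge c$. Hence, in that set,

$$
|U^{ij}h_{ij}|\le C\operatorname{tr}U\le CU^{ij}\rho_{ij}.
$$

For a large constant $K$, the functions $K\rho\pm h$ are thus subsolutions of $U^{ij}\partial_{ij}$ in $\Omega\setminus\overline{\Omega_0}$. They are also nonpositive on $\partial\Omega\cup\overline{\Omega_0}$. The maximum principle gives $|h|\le K|\rho|$ in $\Omega$.

*Conclusion.* By this bound and (13), $D(h^{\ell+1})=(\ell+1)h^\ell Dh$ is bounded in $L^{2n}(\Omega)$. Morrey's embedding then bounds $h^{\ell+1}$ in $C^{1/2}(\overline\Omega)$. Since $\ell+1$ is odd, the inverse of $y\mapsto y^{\ell+1}$ is Hölder continuous on $\mathbb R$ with exponent $1/(\ell+1)$. So $h$, and hence $w$, is bounded in $C^\alpha(\overline\Omega)$ with $\alpha=1/(2\ell+2)$. ∎

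## 7. Existence

**Proof of Theorem 1(i).** With $\alpha,R$ from Proposition 7, let

$$
\mathcal O=\{w\in C^\alpha(\overline\Omega):\ \|w\|_{C^\alpha}<R,\ \min w>1/R\}.
$$

For $w\in\overline{\mathcal O}$, let $u$ be the convex solution of $\det D^2u=1/w$ with $u=\varphi$ on $\partial\Omega$. By Theorem A these functions $u$ are bounded in $C^{2,\alpha}(\overline\Omega)$. Hence, uniformly in $w$, the matrix $U$ is uniformly elliptic and Hölder continuous, and $f[u]$ is bounded. By [GT, Theorem 9.15], the linear problem

$$
U^{ij}z_{ij}=\frac t\varepsilon f[u]\ \text{ in }\Omega,\qquad z=\psi^t\ \text{ on }\partial\Omega
$$

has a unique solution $z=:\Phi_t(w)$, which lies in $W^{2,s}(\Omega)$ for all $s<\infty$.

The image of $[0,1]\times\overline{\mathcal O}$ under $\Phi$ is bounded in $W^{2,2n}(\Omega)$, and so is precompact in $C^\alpha(\overline\Omega)$. The map $\Phi$ is also continuous. Indeed, along a convergent sequence of pairs $(t,w)$, compactness and uniqueness give first the convergence of $u$ in $C^2(\overline\Omega)$, and then that of $z$ in $C^\alpha(\overline\Omega)$.

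Suppose $w=\Phi_t(w)$. Then $\theta=-\log w\in W^{2,s}(\Omega)$ for all $s<\infty$, and standard linear regularity gives $u\in W^{4,s}(\Omega)$, as follows. Difference quotients and Schauder theory give $u\in C^{3,\alpha}(\overline\Omega)$. For any smooth vector field $X=X^k\partial_k$ tangent to $\partial\Omega$,

$$
L(Xu)=X\theta+2\operatorname{div}X+u_k\,LX^k\in W^{1,s}(\Omega),\qquad Xu=X\varphi\ \text{ on }\partial\Omega .
$$

So $Xu\in W^{3,s}(\Omega)$ by [GT, Theorem 9.19]. The remaining second derivative, in the normal direction, is recovered from $\det D^2u=e^\theta$ and therefore also lies in $W^{2,s}$.

Thus every fixed point gives a solution of (6) that lies in $W^{4,s}(\Omega)$ for all $s<\infty$. By Proposition 7, no fixed point lies on $\partial\mathcal O$. Since $\Phi_0\equiv1\in\mathcal O$, homotopy invariance of the Leray–Schauder degree gives

$$
\deg(\mathrm{id}-\Phi_1,\mathcal O,0)=\deg(\mathrm{id}-\Phi_0,\mathcal O,0)=1 .
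$$

Hence $\Phi_1$ has a fixed point, and the corresponding $u$ is the required solution of (2). ∎
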